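# Distributed Algorithms from Memoryless Ants for Shortest Paths and Optimal Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turtle ants connect nests and food sources by pheromone trails, although no ant knows the layout of the vegetation. Garg, Shiragur, Gordon and Charikar modeled a trail as a deterministic two-way flow that leaks at vertices and splits in proportion to pheromone. They proved that it selects the better of two parallel paths, and asked what happens on general graphs and with many terminals. We analyze their rule for individual ants that move at random and remember nothing of their route. Without pheromone decay, these ants almost surely find the minimum leakage paths on every finite directed graph. With any number of nests and food sources, they almost surely solve an unbalanced optimal transport problem: the geometric mean of the forward and backward traffic converges to an optimal flow. With decay, individual ants can fail, but they settle on a unique optimal path with probability tending to one as the decay slows. We also prove the optimal transport result for the original flow model under slow decay.

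## 1 Introduction

An ant colony can find a short route that none of its members has measured [3]. This is a standard example of a natural distributed algorithm, but mathematical explanations of it have been restricted to special graphs or have required ants that remember their routes.

Field observations show that the trail networks of arboreal turtle ants have few junctions [2]. Garg et al. [1] proposed a local mechanism for this. Ants travel in both directions, choose edges in proportion to their pheromone, and sometimes get lost at a vertex. Their convergence proof treats the ants as a continuous fluid on two parallel paths. They conjectured convergence on general graphs and posed the case of many terminals as an open problem.

Here we remove three restrictions together: the ants are discrete and random, the graph is arbitrary, and so is the number of terminals. We identify the optimization problem that the colony then solves.

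### 1.1 Summary of model and results

Ants are released from sources and destinations in a directed graph. Each ant stores one bit, its direction of travel, and adds one unit of pheromone to each edge it crosses. We prove four results.

1. With one source and one destination, the ants almost surely find the minimum leakage paths. This holds on every directed graph, from all positive initial pheromone levels, and under adversarial scheduling.
2. With many terminals, the traffic almost surely converges to a solution of an optimal transport problem with Kullback–Leibler penalties on the marginals. Minimum cost transshipment is its small leakage limit.
3. If pheromone decays, every path has a positive probability of capturing the colony. A unique optimal path does so with probability tending to one as the decay slows.
4. The flow model of [1], extended to many terminals, solves the same transport problem when decay is slow enough.

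The closest probabilistic work concerns the ants processes of Kious, Mailler and Schapira [4], in which an ant reinforces a path extracted from its completed walk on an undirected graph. They proved that shortest paths emerge on series-parallel graphs for one rule, and on a five-edge graph for another. Reinforcing the whole trace fails [5]. Armfield and Mailler [6] treat a further rule when nest and food are at distance two. Mailler and Varin [7] analyze two nests on triangles of series-parallel graphs, and report that they could not interpret the limit as an optimal transport network. Figueiredo and Garetto [8] treat general directed graphs, but their walks are rewarded according to their total length. To our knowledge, ours is the first almost sure guarantee on all directed graphs for ants that neither remember nor measure their routes.

Slime mold dynamics also solve shortest path and transshipment problems [9, 10]. They are deterministic and driven by a global electrical flow. Krishnan and Mahadevan [11] relate trails to minimum travel time in a continuum control model. The transport problem that appears here is due to Liero, Mielke and Savaré [12] and Chizat, Peyré, Schmitzer and Vialard [13].

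We borrow two standard devices. One is the use of relative entropy to an optimum as a potential, as in analyses of slime molds [14]. The other is the use of martingales built from reciprocal visit counts, as for reinforced random walks [15, 16].

## 2 The Model

Let $G=(V,E)$ be a finite directed graph, possibly with cycles, loops and parallel edges. Its *terminals* form disjoint nonempty sets $S$ of sources and $D$ of destinations. No edge enters $S$ or leaves $D$, and every terminal lies on a path from $S$ to $D$. Terminal $k$ has a rate $a_k>0$, with $\sum_k a_k=1$.

Every other vertex $v$ is *internal* and has a leakage $l_v\in(0,1)$. We assume it has an incoming and an outgoing edge; a dead end can be given a loop on which ants circle until they are lost. A path $\Gamma$ has leakage $l_\Gamma=1-\prod(1-l_v)$, with the product over its internal vertices. The initial pheromone levels $p_e(0)$ are arbitrary positive numbers.

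The **ant process** has three rules.

1. **Release.** A new ant starts at terminal $k$ with probability $a_k$. It travels forward if $k\in S$ and backward if $k\in D$.
2. **Movement.** At an internal vertex $v$, the ant is lost with probability $l_v$. An ant that survives, or has just been released, crosses an outgoing edge if it travels forward and an incoming edge if it travels backward. It chooses the edge with probability proportional to $p_e$. It is removed when it reaches a terminal.
3. **Pheromone update.** Each crossing of $e$, in either direction, adds $1$ to $p_e$.

At each step a scheduler either releases an ant or gives one waiting ant a move. The scheduler may use the entire past. We require only that the number of ants in the graph never exceeds some fixed $M$. We write $n$ for the number of ants released so far, and $f_e,b_e$ for the numbers of forward and backward crossings of $e$.

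The **flow model** of [1] is the synchronous, deterministic version. At every step a flow $a_k$ leaves each terminal $k$. All flow advances one edge, splitting in proportion to pheromone, and a fraction $l_v$ is lost at $v$. Each $p_e$ is increased by the flow on $e$ and then multiplied by a decay factor $\delta$. The initial flows at internal vertices are arbitrary nonnegative numbers.

**Definition 1.** A *flow* is a vector $\gamma\in\mathbb R_{\ge0}^E$ conserved at internal vertices. Let $\gamma_v$ be the amount through vertex $v$, and put $w_v=-\log(1-l_v)$. A flow is *optimal* if it minimizes
$$J(\gamma)=\sum_{v\text{ internal}}w_v\gamma_v+\sum_{k\in S\cup D}\Big(\gamma_k\log\frac{\gamma_k}{a_k}-\gamma_k+a_k\Big).\tag{1}$$
Let $E^*$ be the set of edges used by at least one optimal flow.

By path decomposition, (1) is the logarithmic entropy-transport problem [12, 13] between the masses $(a_s)_{s\in S}$ and $(a_d)_{d\in D}$. The cost of a pair $(s,d)$ is its shortest path distance under $w$.

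For $e\in E^*$, take a path in $E^*$ from a source $s$ to the tail of $e$, and set
$$H_e=\frac{a_s}{\gamma_s}\prod(1-l_v),$$
where $\gamma$ is optimal and the product covers the vertices of that path other than $s$. Lemma 1 shows that $H_e$ does not depend on these choices. The *traffic of* $\gamma$ has forward rate $H_e\gamma_e$ and backward rate $\gamma_e/H_e$ on $e\in E^*$, and is zero elsewhere.

**Discussion of Modeling Assumptions.** We use directed graphs, following [1]. An undirected edge can be represented by two opposite edges with separate pheromone levels. When leakages are equal, the minimum leakage paths are the shortest paths. Positive edge lengths can be encoded by subdividing edges and choosing suitable leakages. Like the processes in [4–8], the ant process has no decay. We add decay in Section 3.2.

## 3 Results

Full proofs of the theorems are in the supplementary material.

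### 3.1 Convergence to the Minimum Leakage Paths and to Optimal Transport

**Theorem 1.** *Consider the ant process with one source and one destination. Almost surely, $p_e/n$ converges for every edge $e$, and the limit is positive if and only if $e$ lies on a minimum leakage path.*

In particular, the fraction of ants that ever step off these paths tends to zero. Theorem 1 is a special case of our main result.

**Theorem 2.** *Consider the ant process with any sets of sources and destinations. Almost surely, there is an optimal flow $\gamma$ with support $E^*$ such that $(f_e/n,\,b_e/n)_{e\in E}$ converges to the traffic of $\gamma$. In particular,*
$$\frac{\sqrt{f_eb_e}}{n}\longrightarrow\gamma_e\qquad\text{for every }e\in E.$$

No uniqueness or nondegeneracy is assumed. If several flows are optimal, $\gamma$ may be random.

**Minimum cost flows.** Give the internal vertices costs $c_v>0$. Suppose some flow has terminal values exactly $a_k$, and let OPT be the least cost of such a flow. Set $l_v=1-e^{-\epsilon c_v}$. The limit in Theorem 2 then has $J(\gamma)\le\epsilon\,\mathrm{OPT}$. Since $x\log(x/a)-x+a\ge(\sqrt x-\sqrt a)^2$,
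$$\sum_v c_v\gamma_v\le\mathrm{OPT},\qquad \sum_k(\sqrt{\gamma_k}-\sqrt{a_k})^2\le\epsilon\,\mathrm{OPT}.$$
So the same ants solve transshipment problems, including the fractional assignment problem, to any prescribed accuracy.

**Steiner trees.** The motivation in [1] compares observed networks to Steiner trees. Theorem 2 shows that this mechanism does not approximate them. With one source, $E^*$ is the union of the minimum leakage paths to the destinations. Take equal leakages, and give each of $r$ destinations a private path with $L$ internal vertices. Add a shared trunk with $L+1$ internal vertices, the last of which has an edge to every destination. The limiting network uses $rL$ internal vertices, although $L+1$ suffice.

### 3.2 Pheromone Decay and Fundamental Limits

In the *ant process with decay*, ants travel one at a time, and all pheromone levels are multiplied by $\delta\in(0,1)$ after each trip.

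**Theorem 3.** *Consider the ant process with decay, with one source and one destination. Let $\Gamma$ be a simple path between them.*

*(a) For every $\delta<1$, with positive probability no ant ever leaves $\Gamma$.*

*(b) If $\Gamma$ is the unique minimum leakage path, the probability that only finitely many ants leave $\Gamma$ tends to $1$ as $\delta\to1$.*

By part (a), the almost sure guarantee of Theorem 1 cannot hold at any fixed rate of decay when a suboptimal path exists. The flow model has no such fluctuations.

**Theorem 4.** *Consider the flow model with any sets of sources and destinations. There is $\delta_0<1$, depending on the instance and its initial state, such that the following holds for all $\delta\in[\delta_0,1)$. The distance from the vector of forward and backward edge flows to the set of traffics of optimal flows tends to zero. Moreover, $p_e(t)\to0$ if and only if $e\notin E^*$.*

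## 4 Proof Ideas

### 4.1 The Transport Problem and the Potential Function

Along a steady trail, passing $v$ multiplies the forward rate by $1-l_v$ and divides the backward rate by the same factor. Their geometric mean is therefore conserved, while half the logarithm of their ratio drops by $w_v$. These two quantities are the primal and dual variables of (1). An unused edge gains on the others exactly when it violates a dual constraint.

The potential in [1] compares the pheromone on two paths. Ours compares the whole state with an optimal flow. Its first part is a relative entropy between the optimal and current splitting proportions, in both directions. Its second part measures how far the pheromone on the two sides of a vertex is from its equilibrium ratio. With weights taken from the dual solution, the derivative is minus a weighted sum of squares, minus the dual slack on the edges being used, plus error terms.

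### 4.2 Controlling the Randomness

The danger is that an optimal edge is neglected early and never recovers. We measure each error against the counts at its own edge or vertex. The $j$-th crossing of an edge changes $\log p_e$ by about $1/j$, so the noise in $\log p_e$ has finite total variance however rarely the edge is used. The potential therefore stays bounded. Since it diverges if an optimal edge loses its share of pheromone, no such edge can be abandoned.

## 5 Discussion

Two-way traffic, proportional choice and occasional loss are enough for a colony to solve a global transport problem. Several questions remain. We give no bound on the convergence time. Theorem 4 requires slow decay and constant inflow, so it does not establish Conjecture 1 of [1], which allows any decay and also covers increasing flow. Finally, the Steiner tree example suggests that explaining shared trails in the field needs a further ingredient, such as a nonlinear decision rule.

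# Supplementary Material

Throughout, $|\cdot|$ is the $\ell_1$ norm and $\Delta F(t)=F(t+1)-F(t)$. The positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to such constant factors.

## A Proof of Convergence

### A.1 Optimal flows and their duals

Give each internal vertex $v$ an incoming *side* $v^-$ and an outgoing side $v^+$. A terminal has one side, which we identify with it. An edge joins the outgoing side of its tail to the incoming side of its head. We write $e=zz'$ for these two sides, in either order.

For a side $z$ of an internal vertex $v$, let $\bar z$ be the other side and $\sigma_z=1-l_v$. Put $\sigma_*=\max_z\sigma_z<1$. Both kinds of ant now follow one rule: enter at $\bar z$, survive with probability $\sigma_z$, and leave from $z$. Write $\gamma_z=\sum_{e\ni z}\gamma_e$, so that conservation reads $\gamma_z=\gamma_{\bar z}$. The index $k$ always denotes a terminal.

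**Lemma 1.** *Optimal flows exist and share the same terminal values $\gamma_k>0$. There are numbers $h_z>0$ with*
$$h_k=a_k/\gamma_k,\qquad h_zh_{\bar z}=\sigma_z,\qquad h_zh_{z'}\le1\quad\text{for every edge }zz'.\tag{2}$$
*Call an edge* tight *if $h_zh_{z'}=1$. A flow is optimal if and only if it has these terminal values and uses only tight edges. The tight edges contain no directed cycle.*

*Proof.* The function $J$ is continuous, convex and coercive, and it is strictly convex in the terminal values. If $\gamma_k=0$, adding $\epsilon$ along a path through $k$ changes $J$ by at most $\epsilon\log\epsilon+O(\epsilon)<0$. This proves the first sentence.

Write $w_v\gamma_v=\frac{w_v}2(\gamma_{v^+}+\gamma_{v^-})$, and take Karush–Kuhn–Tucker multipliers $\lambda_v$ for the linear conservation constraints at an optimum. Put $\log h_{v^\pm}=-w_v/2\pm\lambda_v$ and $h_k=a_k/\gamma_k$. The derivative of the Lagrangian in $\gamma_e$ is $-\log(h_zh_{z'})$. It is nonnegative and vanishes on the support of that optimum, which gives (2).

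Every flow $g$ satisfies
$$\sum_vw_vg_v=\sum_kg_k\log h_k-\sum_{e=zz'}g_e\log(h_zh_{z'}),$$
and the characterization follows. Around a cycle, the product of the numbers $h_zh_{z'}$ is $\prod(1-l_v)<1$. ∎

The optimal flows thus form a polytope. Call an optimal flow *full* if its support is $E^*$; averaging shows that one exists. Every edge of $E^*$ lies on a path from $S$ to $D$ in $E^*$. By (2), $H_e=h_z$ for the tail side $z$ of $e$.

Call a side *active* if it meets $E^*$. Terminals are active, and $z$ is active exactly when $\bar z$ is. Define
$$m_z=h_z+\frac1{h_z},\qquad \kappa_z=1+h_z^2,\qquad \Lambda_k=\kappa_k,\qquad \Lambda_z=\frac{2\sigma_zm_zm_{\bar z}}{1-\sigma_z^2}\ \ (z\text{ internal}).$$
For $e=zz'$ put $m_e=h_z+h_{z'}$. On a tight edge, $m_e=m_z=m_{z'}$ and $\kappa_z+\kappa_{z'}=m_e^2$.

For a pheromone vector $p$ and a clock value $\tau$, define the linear forms
$$P_z=\sum_{e\ni z}p_e,\qquad q_z=\frac{P_z}{m_z},\qquad N_k=\gamma_k\tau,\qquad N_z=\frac{q_z+q_{\bar z}}2\ \ (z\text{ internal}),$$
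and $Z=\sum_k\kappa_k(N_k-q_k)$.

A *traffic* is a nonnegative vector $x=(x_{e,z})$, where $x_{e,z}$ is the amount leaving $z$ along $e$. Let $O_z$ and $I_z$ be the totals leaving and entering side $z$. The pheromone deposited is $\pi_e(x)=x_{e,z}+x_{e,z'}$. We evaluate the forms above on a traffic by taking $p=\pi(x)$, so that $P_z=O_z+I_z$. The *defects* and the *waste* of $(x,\tau)$ are
$$R_k=O_k-a_k\tau,\qquad R_z=O_z-\sigma_zI_{\bar z},\qquad W=\sum_z\sum_{e=zz'}x_{e,z}\Big(\frac1{h_z}-h_{z'}\Big)\ge0.$$

The traffic of an optimal flow is $x^\gamma_{e,z}=h_z\gamma_e$, and it deposits $p^\gamma_e=m_e\gamma_e$. At $\tau=1$ it has zero defects, $O_z=h_z\gamma_z$ and $q_z=N_z=\gamma_z$.

**Lemma 2.** *For every traffic and clock value,*
$$m_zO_z=\kappa_zq_z+\Lambda_z(N_z-q_z)+\rho_z,\tag{3}$$
$$W=\sum_z\big(O_z/h_z-h_zI_z\big)=Z+\rho_0,\tag{4}$$
*where $\rho_k=m_kR_k$, $\rho_z=m_z(R_z-\sigma_zR_{\bar z})/(1-\sigma_z^2)$ for internal $z$, and $\rho_0=\sum_km_kR_k+\sum_{z\text{ internal}}R_z/h_z$.*

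*Proof.* At a terminal, (3) follows from $m_ka_k=\kappa_k\gamma_k$. At an internal side put $\sigma=\sigma_z$. Then $P_{\bar z}-\sigma P_z=(1-\sigma^2)I_{\bar z}+R_{\bar z}-\sigma R_z$, so
$$m_zO_z=\frac{\sigma m_z}{1-\sigma^2}\Big(m_{\bar z}(q_{\bar z}-q_z)+(m_{\bar z}-\sigma m_z)q_z\Big)+\rho_z.$$
By (2), $m_{\bar z}-\sigma m_z=h_z(1-\sigma^2)/\sigma$, which gives (3).

The first equality in (4) is a regrouping of terms. For internal sides, $O_z/h_z=h_{\bar z}I_{\bar z}+R_z/h_z$, so their contributions cancel apart from the defects. A terminal contributes $m_kO_k-h_kP_k=\kappa_k(N_k-q_k)+m_kR_k$. ∎

**Lemma 3.** *Let $Q$ be the set of traffics that, at $\tau=1$, have zero defects and satisfy $q_z=N_z$ at all active sides. If $x\in Q$, then $\pi(x)=p^g$ for an optimal flow $g$.*

*Proof.* By (4), $W=0$, so $x$ uses only tight edges. Put $g'_e=\frac12(x_{e,z}/h_z+x_{e,z'}/h_{z'})$. Then $g'_z=\frac12(O_z/h_z+h_zI_z)$.

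At an internal side this equals $\frac12(h_{\bar z}I_{\bar z}+h_zI_z)$, so $g'$ is conserved. At a terminal, $O_k=h_k\gamma_k$ and $I_k=m_k\gamma_k-O_k=\gamma_k/h_k$, so $g'_k=\gamma_k$. By Lemma 1, $g'$ is optimal. Hence $x$ is supported on $E^*$.

Now put $g_e=\pi_e(x)/m_e$. Then $g_z=q_z$, so $g$ is conserved and has terminal values $\gamma_k$. It is optimal by Lemma 1. ∎

### A.2 The potential function

Let $\gamma$ be a full optimal flow, let $p\ge0$ be positive on $E^*$, and let $\tau>0$. With $u_z=q_z/N_z$, define
$$\Phi_\gamma(p,\tau)=\sum_{z\text{ active}}\Big[\kappa_z\sum_{e\ni z}\gamma_e\log\frac{\gamma_e/\gamma_z}{p_e/P_z}+\Lambda_z\gamma_z\big(u_z-1-\log u_z\big)\Big].\tag{5}$$
Sums weighted by $\gamma$ run only over $E^*$ or the active sides. The function is invariant under scaling $(p,\tau)$.

**Lemma 4.** *We have $\Phi_\gamma\ge0$. If $\Phi_\gamma(p,\tau)\le A$, then $c\tau\le p_e\le P_z\le C\tau$ whenever $z\in e\in E^*$, with $c,C$ depending only on $A$, $\gamma$ and the instance. For a full optimal flow $g$, we have $\Phi_\gamma(p^g,1)=0$ if and only if $g=\gamma$.*

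*Proof.* Each inner sum is a multiple of a relative entropy, and $u-1-\log u\ge0$. A bound on $\Phi_\gamma$ therefore gives $p_e\asymp P_z$ for $z\in e\in E^*$, and $u_z\asymp1$. Hence $q_k\asymp\tau$ and $q_z\asymp q_{\bar z}$. Propagating these relations along paths of $E^*$ gives the bounds.

Finally, $\Phi_\gamma(p^g,1)=0$ means that $g$ and $\gamma$ split in the same proportions at each active side. They agree at the sources and $E^*$ is acyclic, so this is equivalent to $g=\gamma$. ∎

The next identity drives all four theorems.

**Lemma 5.** *Let $x$ be a traffic and $\theta\ge0$. Let a dot denote the value of a linear form at $(x,\theta)$, and for $e=zz'$ put*
$$\nu_e=\frac{\pi_e(x)}{p_e}-\frac{\dot O_z}{P_z}-\frac{\dot O_{z'}}{P_{z'}}.$$
*The derivative of $\Phi_\gamma$ at $(p,\tau)$ in the direction $(\pi(x),\theta)$ is*
$$\Phi'=-\sum_z\gamma_z\Lambda_z\frac{(u_z-1)^2}{u_z}\frac{\dot N_z}{N_z}-\frac{\dot W}{\tau}-\sum_em_e^2\gamma_e\nu_e-\sum_z\gamma_z\frac{\dot\rho_z}{q_z}+\frac{\dot\rho_0}{\tau}.\tag{6}$$

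*Proof.* The two sides of an active internal vertex share $\gamma_z$, $\Lambda_z$ and $N_z$, and satisfy $u_z+u_{\bar z}=2$. Their terms $u_z-1$ in (5) therefore cancel. The corresponding terminal terms add up to $-Z/\tau$. Thus
$$\Phi_\gamma=\text{const}-\sum_em_e^2\gamma_e\log p_e+\sum_z\gamma_z\big[(\kappa_z-\Lambda_z)\log q_z+\Lambda_z\log N_z\big]-\frac Z\tau.\tag{7}$$
By the definition of $\nu_e$ and by (3),
$$\sum_em_e^2\gamma_e\Big(\frac{\pi_e(x)}{p_e}-\nu_e\Big)=\sum_z\gamma_z\frac{m_z\dot O_z}{q_z}=\sum_z\gamma_z\frac{(\kappa_z-\Lambda_z)\dot q_z+\Lambda_z\dot N_z+\dot\rho_z}{q_z}.$$
Differentiating (7) and substituting gives
$$\Phi'=-\sum_z\gamma_z\Lambda_z\Big(\frac1{u_z}-1\Big)\frac{\dot N_z}{N_z}+\frac{Z\theta}{\tau^2}-\frac{\dot Z}\tau-\sum_em_e^2\gamma_e\nu_e-\sum_z\gamma_z\frac{\dot\rho_z}{q_z}.$$
Write $1/u-1=(u-1)^2/u+(1-u)$. The same cancellation as before gives $\sum_z\gamma_z\Lambda_z(1-u_z)\dot N_z/N_z=Z\theta/\tau^2$. Finally, $\dot Z=\dot W-\dot\rho_0$ by (4). ∎

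### A.3 A deterministic convergence criterion

**Lemma 6.** *Let $X(t)$ be a nondecreasing sequence of traffics with $X(0)=0$. Let $\tau(t)\ge1$ be nondecreasing and unbounded. Assume both have bounded increments, and put $p(t)=p(0)+\pi(X(t))$. Suppose that:*

*(i) the defects of $(X,\tau)$ satisfy $|R_k|\le C\tau^{2/3}$ and $|R_z|\le C(1+I_{\bar z})^{2/3}$;*

*(ii) for every edge $e=zz'$, the series $\sum_t\big(\Delta p_e/p_e-\Delta O_z/P_z-\Delta O_{z'}/P_{z'}\big)$ converges.*

*Then $p(t)/\tau(t)\to p^\gamma$ for a full optimal flow $\gamma$.*

*Proof.* Here $P,q,N,Z$ are evaluated at $(p(t),\tau(t))$, and $O,I,R,\rho,W$ at $(X(t),\tau(t))$. Summing (i) over sides gives $|X|\le\sigma_*|X|+C\tau+C|X|^{2/3}$. Hence $|X|\le C\tau$.

We use two facts about a positive nondecreasing sequence $Y$ with bounded increments.

- **(F1)** We have $\sum(\Delta Y/Y)^2\le C\sum\Delta Y/Y^2<\infty$, by comparison with $\int y^{-2}dy$. Thus $\Delta\log Y-\Delta Y/Y$ is summable.
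- **(F2)** Let $F$ be a linear combination of nonnegative nondecreasing sequences bounded by $CY$, and suppose $|F|\le CY^{2/3}$. Then $\sum\Delta F/Y$ converges.

For (F2), sum by parts. The resulting series has terms at most $C\,\Delta Y/Y^{4/3}$ in absolute value, so it converges. The boundary term $F/Y$ tends to zero if $Y$ is unbounded, and converges by monotonicity otherwise.

**Step 1. The potential converges.** Fix any full optimal flow $\gamma$, and apply Lemma 5 with $(x,\theta)=(\Delta X,\Delta\tau)$. The difference $\Delta\Phi_\gamma-\Phi'$ is summable. For the logarithms in (7) this is (F1). For $Z/\tau$ the error is at most $C\Delta\tau/\tau^2$, because $|Z|\le C\tau$ and $\Delta Z$ is bounded.

The last three terms of (6) form convergent series. For $\nu_e$ this is (ii). For $\rho_0$, apply (F2) with $Y=\tau$. For $\rho_z$, apply (F2) with $Y=q_z$. This is allowed because (i) bounds $O_z,I_z,O_{\bar z},I_{\bar z}$ by $Cq_z$ at an internal side, and bounds $O_k,\tau$ by $Cq_k$ at a terminal.

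The first two terms of (6) are nonpositive, and $\Phi_\gamma\ge0$. Therefore $\Phi_\gamma(p(t),\tau(t))$ converges, for every full $\gamma$. By Lemma 4, $p_e\ge c\tau$ on $E^*$ and $u_z\asymp1$. It also follows that
$$\sum_t(u_z-1)^2\frac{\Delta N_z}{N_z}<\infty\qquad\text{for every active }z.$$

**Step 2. Every limit point is optimal.** We show that $u_z\to1$ at active sides. Recall that $q_z$ is nondecreasing, and that $N_z$ increases to infinity with bounded increments.

If $u_z(t)\ge e^{2\epsilon}$, then $u_z\ge e^\epsilon$ until $\log N_z$ has grown by $\epsilon$. If $u_z(t)\le e^{-2\epsilon}$, then $u_z\le e^{-\epsilon}$ at all earlier times with $\log N_z\ge\log N_z(t)-\epsilon$. For large $t$, either window contributes at least $(1-e^{-\epsilon})^2\epsilon/2$ to the series above. So neither case occurs infinitely often.

By (i), every limit point of the bounded sequence $X/\tau$ now lies in $Q$. By Lemma 3, every limit point of $p/\tau$ is $p^g$ for an optimal $g$. This $g$ is full by Step 1.

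**Step 3. There is only one limit point.** Let $p^\gamma$ be one of them. The sequence $\Phi_\gamma(p(t),\tau(t))$ converges, and it tends to zero along a subsequence. Every limit point $p^g$ therefore has $\Phi_\gamma(p^g,1)=0$. By Lemma 4, $g=\gamma$. ∎

### A.4 The ant process (Theorems 1 and 2)

*Proof of Theorem 2.* Let $X(t)$ count the crossings in the first $t$ steps, and put $\tau=1+n$.

Generate the starting terminals from an i.i.d. sequence. Generate the losses from one i.i.d. sequence of coins for each side at which ants enter. The number of coins used at $\bar z$ is within $M$ of $I_{\bar z}$. The law of the iterated logarithm therefore gives (i) almost surely, with a random constant. Condition (i) implies $|X|\le C\tau$, and $t\le\tau+|X|$, so $\tau\to\infty$.

For (ii), condition on the past and on the side, if any, from which an ant departs at step $t$. The conditional mean of $\Delta p_e/p_e$ is exactly $\Delta O_z/P_z+\Delta O_{z'}/P_{z'}$. So the partial sums in (ii) form a martingale, with second moment at most
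$$\mathbb E\sum_t\Big(\frac{\Delta p_e}{p_e}\Big)^2\le\sum_{j\ge0}\frac1{(p_e(0)+j)^2}<\infty.$$
This martingale converges almost surely. Lemma 6 now gives $p/n\to p^\gamma$ for a full optimal $\gamma$.

It remains to separate the two directions. Off $E^*$ we have $X_{e,z}\le p_e=o(n)$. For $z\in e\in E^*$ we have $p_e/P_z\to\gamma_e/\gamma_z$, and (3) gives $O_z/n\to h_z\gamma_z$. By Lévy's conditional Borel–Cantelli lemma,
$$X_{e,z}(t)\sim\sum_{i<t}\Delta O_z(i)\,\frac{p_e(i)}{P_z(i)}\sim h_z\gamma_e\,n.\qquad∎$$

*Proof of Theorem 1.* With two terminals and a fixed total value, (1) is minimized exactly by the mixtures of paths of least $w$-length. These are the minimum leakage paths, so $E^*$ is their union. Apply Theorem 2. ∎

## B Pheromone Decay

Both models with decay satisfy $p(t+1)=\delta\big(p(t)+\pi(x(t))\big)$. Here $x(t)$ is the traffic of one whole trip in the ant process, or of one step in the flow model.

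For $\delta\in[\frac12,1]$, put $\tau_0=1$, $\tau_{t+1}=\delta(\tau_t+1)$, $\eta_t=1/(1+\tau_t)$ and $y(t)=p(t)/\tau_t$. Then $\eta_t$ is nonincreasing, and
$$\Delta y=\eta_t\big(\pi(x)-y\big),\qquad 1-\delta\le\eta_t\le\min\Big(\frac12,\ 1-\delta+\frac1{t+1}\Big).$$

Fix a full optimal flow $\gamma$. Write $\Phi_t=\Phi_\gamma(y(t),1)$ and $U_t=\sum_{z\text{ active}}|u_z-1|$, evaluated at $(y(t),1)$. If $\Phi_t\le A$, then by Lemma 4 the coordinates in $E^*$ are bounded below on the segment from $y(t)$ to $y(t+1)$. So (7) has bounded Hessian there. Taylor's theorem and scale invariance give
$$\Delta\Phi_t\le\eta_t\Phi'+C|\Delta y|^2,\tag{8}$$
where $\Phi'$ is (6) at $(y(t),1)$ in the direction $(\pi(x(t)),1)$. Constants in this appendix do not depend on $\delta$.

### B.1 Individual ants (Theorem 3)

Put $\epsilon=1-\delta$.

**Step 1. Capture by a path.** Let $B$ be the current total pheromone on the edges outside $\Gamma$ that meet a side of $\Gamma$. For each future ant, draw in advance its starting terminal and the loss coins it would use along $\Gamma$. These draws determine $\tilde p_j$, the least pheromone level on $\Gamma$ after $j$ more ants, if none of them leaves $\Gamma$.

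In that case the next ant makes at most $|V|$ choices on $\Gamma$. Each keeps it on $\Gamma$ with probability at least $(1+B\delta^j/\tilde p_j)^{-1}$. Given the draws, no ant ever leaves with probability at least
$$\exp\Big(-|V|\,B\sum_{j\ge0}\delta^j/\tilde p_j\Big).$$

Always $\tilde p_j\ge\delta^j\tilde p_0$. Each ant's coins independently allow a complete trip with probability $1-l_\Gamma$. By a Chernoff bound, with probability at least $1-Ce^{-cj_0}$ the following holds for all $j\ge j_0$: at least $cj$ of the last $\lfloor j/2\rfloor$ ants complete the trip, and so $\tilde p_j\ge cj\delta^{j/2}$. The sum is then finite for every $\delta\in(0,1)$, which proves (a).

If $\tilde p_0\ge c/\epsilon$, taking $j_0=\lceil1/\epsilon\rceil$ bounds the sum by a constant. Hence, as $\epsilon\to0$,
$$\Pr(\text{no further ant leaves }\Gamma)\ge(1-o(1))\,e^{-CB}.\tag{9}$$

**Step 2. Drift of the potential.** Now let $\Gamma$ be the unique optimal path, so that $E^*=\Gamma$. Put $\mu_t=\sum_{z\in e\in\Gamma}(1-y_e/P_z(y))$ and suppose $\Phi_t\le1$. By (5) and Lemma 4, $\Phi_t\asymp\mu_t+U_t^2$. We take conditional expectations in (6) and (8).

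- The length of a trip has geometric tails, so $\mathbb E|\Delta y|^2\le C\eta_t^2$.
- All defects of $(x(t),1)$ have mean zero.
- Before its $j$-th move, an ant's own deposits have changed the choice probabilities at active sides by at most $Cj\eta_t$. Hence $|\mathbb E\nu_e|\le C\eta_t$ on $\Gamma$.
- The ant crosses all of $\Gamma$ with probability at least $c$, so $\mathbb E\dot N_z\ge c$ at active sides.

For the waste, (4) gives $\mathbb E\dot W=\sum_k(\gamma_k-h_k\mathbb E\dot I_k)$. Tightness of $\Gamma$ gives $\gamma_d=h_da_s(1-l_\Gamma)$. Generate a forward ant's route first and its losses afterwards. Every route other than $\Gamma$ delivers it to $d$ with probability at most $1-l_\Gamma-c$. Therefore
$$\gamma_d-h_d\mathbb E\dot I_d\ge c\Pr(\text{forward route}\ne\Gamma).$$
Adding the same bound for backward ants gives $\mathbb E\dot W\ge c\mu_t$. Altogether,
$$\mathbb E[\Delta\Phi_t\mid\text{past}]\le-c\eta_t\Phi_t+C\eta_t^2\qquad\text{when }\Phi_t\le1.\tag{10}$$

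**Step 3. Repeated chances of capture.** Fix integers $t_0,K\ge1$. Put $L=\lceil\epsilon^{-3/2}\rceil$ and $t_1=(2K+1)L$, with $\epsilon$ small enough that $L\ge t_0$. Let $T$ be the first time $t\ge t_0$ with $\Phi_t>1$. By (10) and optional stopping,
$$\Pr(T\le t_1)\le\mathbb E\min(\Phi_{t_0},1)+C/t_0+C\epsilon^2t_1.\tag{11}$$

Divide $[L,t_1]$ into $K$ blocks of length $2L$. On this interval $\epsilon\le\eta_t\le2\epsilon$ and $\tau_t\asymp1/\epsilon$. Condition on the past at the start of a block. Iterating (10) shows that at its midpoint $t$,
$$\mathbb E[\Phi_t\mathbf 1_{T>t}]\le(1-c\epsilon)^L+C\epsilon\le C'\epsilon.$$
So with probability at least $\frac12$, either $T\le t$ or $\Phi_t\le2C'\epsilon$. In the second case $\tilde p_0\ge c/\epsilon$ and $B\le C\mu_t\tau_t\le C$. By (9), with probability at least $c$ no ant leaves $\Gamma$ in the second half of the block. The block then ends with $B\le C\delta^L=o(1)$.

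Thus, except with probability $\Pr(T\le t_1)+(1-c)^K$, some block ends with $\Phi_t\le1$ and $B\le C\delta^L$. After the first such block, (9) gives permanent capture with probability $1-o(1)$.

Let $\delta\to1$. The last term of (11) vanishes. The first term tends to its value at $\delta=1$, because the law of the first $t_0$ trips and the resulting pheromone levels are continuous in $\delta$. By Theorem 2, that value tends to zero as $t_0\to\infty$. Letting $t_0,K\to\infty$ proves (b). ∎

### B.2 The flow model with many terminals (Theorem 4)

Write $o_z(t)=O_z(x(t))$. The model is
$$x_{e,z}=o_z\,\frac{y_e}{P_z(y)},\qquad o_k=a_k,\qquad o_z(t+1)=\sigma_zI_{\bar z}(x(t)).$$
Thus $\nu_e=0$, and the defects of $(x(t),1)$ are $-\Delta o_z(t)$. Since $|x(t+1)|\le1+\sigma_*|x(t)|$, both $x$ and $y$ are bounded uniformly in $\delta$.

For $\delta=1$ the cumulative defects are bounded, so Lemma 6 applies. Hence $A=\sup_t\Phi_t$ is finite when $\delta=1$.

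Choose $t_0$ large and then $\delta_0$ close to $1$. By continuity, for all $\delta\in[\delta_0,1)$ we have $\Phi_{t_0}\le A+1$, and $\eta:=\eta_{t_0}$ is as small as we wish. Suppose that $\Phi_t\le A+2$ for $t_0\le t\le t_1$. We extend this bound to $t_1+1$, using constants independent of $t_0$ and $t_1$.

Let $p^{g(t)}$ be the Euclidean projection of $y(t)$ onto the polytope $\{p^g:g\text{ optimal}\}$. Define
$$\alpha_t=|y(t)-p^{g(t)}|,\qquad\beta_t=|x(t)-x^{g(t)}|,\qquad\omega_t=\alpha_t+\beta_t.$$
Then $|\Delta y(t)|\le\eta_t\omega_t$. For a sequence $F$, put $\|F\|^2=\sum_{t=t_0}^{t_1}\eta_tF_t^2$.

**Step 1. The flow follows the pheromone.** With $g=g(t)$,
$$x_{e,z}-x^g_{e,z}=(o_z-h_zg_z)\frac{y_e}{P_z(y)}+h_z\Big(g_z\frac{y_e}{P_z(y)}-g_e\Big).$$
The first terms have total size at most $\sigma_*|x(t-1)-x^{g(t)}|$. The second terms have total size at most $C\alpha_t$, because rescaling $y$ at side $z$ to have total $P_z(p^g)$ moves it by at most $\alpha_t$. Projection onto a convex set is Lipschitz, so for $t>t_0$,
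$$\beta_t\le\sigma_*\beta_{t-1}+C\alpha_t+C\eta\,\omega_{t-1}.$$
Since $\eta_t$ is nonincreasing and $\sigma_*<1$, this gives
$$\|\beta\|\le C\|\alpha\|+C\eta\|\omega\|+C\sqrt\eta.\tag{12}$$

**Step 2. The distance to optimality is controlled by $U$.** Define the averaged traffic $Y$ by $Y_{e,z}(0)=p_e(0)/2$ and
$$\tau_tY(t)=\delta^tY(0)+\sum_{i<t}\delta^{t-i}x(i).$$
Then $\pi(Y)=y$. Let $r(t)$ be the vector of defects of $(Y(t),1)$. Summation by parts, together with $(1-\delta)\tau_t=\delta+O(\delta^t)$, gives
$$\tau_tr_z(t)=\delta\big(O_z(Y(t))-o_z(t)\big)+O(\delta^t).$$
By (3), $O_z(Y)=h_zg_z+O(\alpha_t+|r|)$, while $o_z=h_zg_z+O(\beta_t)$. Put $\zeta_t=\delta^t/\tau_t$. Since $1/\tau_t\le2\eta$, for small $\eta$ we obtain $|r(t)|\le C\eta\omega_t+C\zeta_t$. The recursion $\zeta_{t+1}=(1-\eta_t)\zeta_t$ gives $\|\zeta\|\le\zeta_{t_0}\le2\eta$.

Hoffman's bound [17] states that if a linear system has a nonnegative solution, then every nonnegative vector lies within a constant times its residual of such a solution. Apply it to the system defining $Q$. By Lemma 3, $\alpha_t\le C(U_t+|r(t)|)$. Combining this with (12), for small $\eta$,
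$$\|\omega\|^2\le C\|U\|^2+C\eta.\tag{13}$$

**Step 3. The errors caused by travel time telescope.** The defect terms in (6) are fixed linear combinations of terms $\Delta o_z$ and terms $\Delta o_z/q$. In the latter, $z$ is active and internal, and $q$ is $q_z(y)$ or $q_{\bar z}(y)$. We have
$$\frac{\Delta o_z}{q}=\Delta\Big(\frac{o_z}q\Big)+\frac{o_z(t+1)}{q(t+1)}\cdot\frac{\Delta q}{q}.$$
Here $q\ge c$ and $\Delta q=O(\eta_t\omega_t)$. Also $q(t+1)=g_z(t)+O(\omega_t)$, and $o_z(t+1)=\sigma_zI_{\bar z}(x(t))=h_zg_z(t)+O(\omega_t)$. Therefore
$$\frac{\Delta o_z}q=\Delta\Big(\frac{o_z}q+h_z\log q\Big)+O(\eta_t\omega_t^2).$$
For any bounded sequence $F$, summation by parts gives $\big|\sum_{t=t_0}^{t_1}\eta_t\Delta F\big|\le C\eta$. So the defect terms contribute at most $C\eta+C\eta\|\omega\|^2$ to the sum of (8).

For $t_0+|V|\le t\le t_1$ we have $\dot N_z\ge c$ at active sides. Indeed, by Lemma 4, flow along a path of $E^*$ loses at most a constant factor per step. The first $|V|$ times contribute at most $C\eta$ to $\|U\|^2$. Summing (8) and using (13), for small $\eta$,
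$$\Phi_{t_1+1}\le\Phi_{t_0}-c\|U\|^2+C\eta\|\omega\|^2+C\eta\le A+2-c'\|\omega\|^2.$$

By induction, $\Phi_t\le A+2$ for all $t\ge t_0$, and $\sum_t\eta_t\omega_t^2<\infty$. Since $\eta_t\ge1-\delta>0$, we get $\omega_t\to0$. This proves the claim about the flows.

Finally, $\tau_t\to\delta/(1-\delta)$. Hence $p_e\to0$ off $E^*$, while Lemma 4 keeps $p_e$ bounded away from zero on $E^*$. ∎
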